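# Births and deaths cancel: a short proof of the Taylor–Worsley formulas for multivariate test statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor and Worsley computed the expected Euler characteristics associated with random fields of Hotelling's $T^2$, Roy's maximum root, canonical correlations and multilinear forms. Their proof rests on the Gaussian kinematic formula for Riemannian manifolds. We replace that formula by a symmetry. Rotate the given Gaussian field into an isotropic one. At each point, the velocity of the rotation is independent of the field and its first two derivatives. Upward and downward jumps of the Euler characteristic therefore cancel in the mean.

## 1. The theorem and the idea

A *region* is a compact $C^3$ submanifold with corners, of any codimension, in a Euclidean space. Write $\mu_j$ for intrinsic volume, $\chi$ for Euler characteristic, and $U_d$ for the unit sphere in $\mathbb R^d$. A *unit field* on a region is a centred Gaussian field with $C^2$ paths such that
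$$\operatorname{Var}Z(s)=1,\qquad \operatorname{Var}\partial_wZ(s)=|w|^2\quad\text{for every tangent vector }w.$$
Stationarity is not assumed.

The *EC densities* of an isotropic field $T$ are the coefficients in Worsley's formula [16],
$$\mathbb E\chi\{s\in A:T(s)\ge t\}=\sum_j\mu_j(A)\rho_j(t),$$
which we reprove in Section 4 for the fields needed here. Let $\rho^{\rm G},\rho^{\chi^2},\rho^{\rm T},\rho^{\rm F}$ be the densities of the Gaussian, $\chi^2_d$, Student $t_\nu$ and $F_{\eta,\nu}$ fields. Let $\rho^{\rm C}_{i,j}$ be the two-index densities of the cross-correlation field. Closed forms are in [15, 7].

**Theorem** (Taylor and Worsley [14]). *Let $S,S_1,S_2$ be regions and $t>0$. All entries of the arrays in* (a)–(d) *are independent unit fields.*

**(a) Roy's maximum root.** *Let $Z(s)$ be $(\eta+\nu)\times d$, with $\eta+\nu\ge\dim S+d$. Let $V$ and $W$ be the $d\times d$ sums-of-squares matrices of its first $\eta$ and last $\nu$ rows. On $S\times U_d$ put*
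$$\tilde T(s,u)=\frac{u'V(s)u/\eta}{u'W(s)u/\nu}.$$
*Let $\lambda_1(s)\ge\dots\ge\lambda_d(s)$ be the roots, that is, the minimax values of this quotient in $[0,\infty]$. Then*
$$\mathbb E\chi\{\tilde T\ge t\}=\sum_{i,j}\mu_i(S)\mu_j(U_d)\rho^{\rm F}_{i+j}(t),\tag{1}$$
$$\chi\{\tilde T\ge t\}=2\sum_{i=1}^d(-1)^{i-1}\chi\{s:\lambda_i(s)\ge t\}\quad\text{a.s.}\tag{2}$$

**(b) Hotelling's $T^2$.** *If $\eta=1$, so that $\lambda_1$ is Hotelling's statistic, then*
$$\mathbb E\chi\{\lambda_1\ge t\}=\sum_{i,j}\mu_i(S)\mu_j(U_d)\rho^{\rm T}_{i+j}(\sqrt t).$$

**(c) Canonical correlation.** *For $\alpha=1,2$ let $Z_\alpha(s_\alpha)$ be $n\times d_\alpha$, with $n\ge\dim S_\alpha+d_\alpha$. Let $\tilde T$ be the cosine of the angle between $Z_1(s_1)u_1$ and $Z_2(s_2)u_2$, where $u_\alpha\in U_{d_\alpha}$. For $t<1$,*
$$\mathbb E\chi\{\tilde T\ge t\}=\sum_{i,j,k,l}\mu_i(S_1)\mu_j(S_2)\mu_k(U_{d_1})\mu_l(U_{d_2})\rho^{\rm C}_{i+k,j+l}(t).$$
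*The fibre of $\{\tilde T\ge t\}$ over $(s_1,s_2)$ has $\chi=2$ if an odd number of canonical correlations are at least $t$, and $\chi=0$ otherwise. If $\min(d_1,d_2)=1$, then $\chi\{\tilde T\ge t\}=2\chi\{\max_{u_1,u_2}\tilde T\ge t\}$.*

**(d) Multilinear forms.** *For $\tilde T=Z(s)'(u_1\otimes\dots\otimes u_\ell)$ with $u_k\in U_{d_k}$, and any real $t$,*
$$\mathbb E\chi\{\tilde T\ge t\}=\sum_{i,j_1,\dots,j_\ell}\mu_i(S)\mu_{j_1}(U_{d_1})\cdots\mu_{j_\ell}(U_{d_\ell})\rho^{\rm G}_{i+j_1+\dots+j_\ell}(t).$$

**(e) Scale space.** *The expected Euler characteristic for the $\chi^2$ scale-space field is obtained from that for the Gaussian scale-space field by replacing each $\rho_i^{\rm G}$ with $\rho_i^{\chi^2}$.*

Each index runs up to the dimension of its region. The dimension conditions ensure that the ratios are never $0/0$.

Nonisotropic fields are covered as in [14, §2.7]. Embed $S$ isometrically for the metric $\operatorname{Var}\partial_wZ$, which Nash's theorem permits when this metric is $C^3$. The field becomes a unit field, and the $\mu_i$ of the image are the Lipschitz–Killing curvatures. Inclusion–exclusion extends the formulas to polyhedra and other smoothly triangulated sets.

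### Previous proofs

Cao and Worsley [6] obtained (b) by a long direct calculation. Taylor and Worsley introduced the spheres $U_d$, and we keep this device. As they point out, the one difficulty is that the resulting field on $S\times U_d$ is not isotropic. They resolve it by quoting the Gaussian kinematic formula [11, 12].

I know of two routes to that formula.

- Taylor [11, §2] computes conditional moments of the Riemannian Hessian in the algebra of double forms and collects powers of the curvature tensor. The boundary terms need a further calculation, given in [1].
- Taylor and Adler [13] use the spherical kinematic formula and a Poincaré limit. Fu [8] reworks this with algebraic integral geometry. Both papers prove the case of linear fields on spheres. For general fields, [13] refers to Chapters 13 and 15 of [1].

### What is new

These calculations imply that the mean Euler characteristic is the same for all unit fields. Proposition 2 proves this directly, without evaluating either mean. Its whole content is the identity
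$$\mathbb E[Z\,\partial_i\partial_jZ]=-\mathbb E[\partial_iZ\,\partial_jZ].$$
It needs no connection, curvature tensor, double forms, Gaussian moment formula or kinematic formula. Interior, boundary and corner points are treated alike. What remains is the classical isotropic case.

The argument also avoids two hypotheses of the kinematic formula as stated in [13]. One is joint nondegeneracy of a field and its first two derivatives, which fails for $Z(s)u$. The other is identical distribution of the components, which fails in (c).

Gaussian interpolation goes back to Slepian [10]. Beliaev, Muirhead and Rivera [5], following Piterbarg, applied it to covariances of topological events. I have not found the exact cancellation used here in the literature.

The use of these expectations as approximate $P$-values is a heuristic in [14], and is not part of the theorem.

## 2. Preliminaries

### Two standard tools

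Near a point of an open face $F$, a region has coordinates $(x,y)\in\mathbb R^k\times[0,\infty)^l$ with $F=\{y=0\}$. The point is *critical* for a $C^2$ function $g$ if $\nabla_Fg:=\partial_xg=0$. It is *nondegenerate* if, in addition, $\nabla_F^2g:=\partial_x^2g$ is invertible and every $\partial_{y_i}g\ne0$. Its index is
$$\iota=\operatorname{sgn}\det(-\nabla_F^2g)\cdot\mathbf 1\{\partial_{y_i}g<0\text{ for all }i\}.$$

**Morse's formula** [1, Ch. 9]. Suppose $a<b$ are not critical values, and all critical points with values between them are nondegenerate. Then $\chi\{g\ge a\}-\chi\{g\ge b\}$ is the sum of their indices. At a noncritical level $b$, small $C^2$ perturbations of $g$ do not change $\chi\{g\ge b\}$.

**The Kac–Rice formula.** Let $J$ be a $C^1$ Gaussian vector field on a $k$-manifold, with each $J(x)$ nondegenerate. Let $G=H(J)$, where $H$ is a smooth submersion from an open set to $\mathbb R^l$. If $l>k$, then almost surely $G$ has no zeros. If $l=k$, then almost surely $\det DG\neq0$ at every zero, and
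$$\mathbb E\sum_{G(x)=0}\omega(x)=\int\mathbb E\big[\omega(x)\,|\det DG(x)|\,\delta(G(x))\big]\,dx .$$
Here $\omega(x)$ is any nonnegative Borel function of $x$ and of the value at $x$ of a continuous field jointly Gaussian with $J$. Integrable signed weights are therefore allowed too. The notation $\mathbb E[\,\cdot\,\delta(G)]$ means $\mathbb E[\,\cdot\mid G=0]\,p_G(0)$, defined by Gaussian regression on $J$ and the coarea formula.

This is the usual Gaussian statement ([3, Theorem 6.4 and Proposition 6.11], with nondegeneracy of zeros from [2, §2]), applied to $(x,y)\mapsto J(x)-y$ for $y\in H^{-1}(0)$.

### The statistics

Let $A=A_1$ or $A=A_1\times A_2$, where $A_\alpha$ is a region of dimension $m_\alpha$. A *unit system* $Z=(Z_\alpha(s_\alpha))_\alpha$ consists of $n$ unit fields on each factor, all independent. We study $\{T\ge\tau\}$, where $T=f(Z)$, in four cases. Only the last has two factors.

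| Case | $f(z)$ | Level | Conditions | $\Omega$ |
|---|---|---|---|---|
| G | $z$ | $\tau\in\mathbb R$ | $n=1$ | $\mathbb R$ |
| $\chi^2$ | $\lVert z\rVert^2$ | $\tau>0$ | none | $\lVert z\rVert^2>\tau/2$ |
| F | $\lVert z_+\rVert^2/\eta-t\lVert z_-\rVert^2/\nu$ | $\tau=0$ | $t>0$, $n=\eta+\nu>m_1$ | $z\ne0$ |
| C | $(z_1\cdot z_2)^2-t^2\lVert z_1\rVert^2\lVert z_2\rVert^2$ | $\tau=0$ | $0<t<1$, $n>m_1,m_2$ | $z_1\neq0$, $z_2\ne0$ |

In case F, $z=(z_+,z_-)\in\mathbb R^\eta\times\mathbb R^\nu$. By Kac–Rice with $l>k$, almost surely $Z(s)\in\Omega$ whenever $T(s)\ge\tau$. On $\Omega$,
$$b_\alpha:=|\nabla_\alpha f|>0,\qquad |\nabla_\beta\nabla_\alpha f|\le Cb_\alpha r_\beta,\tag{3}$$
where $r_\beta=1$ in the first two cases and $r_\beta=1/|z_\beta|$ in the last two. Only case C needs comment. There $\nabla_1f=2|z_2|^2(P-t^2I)z_1$, where $P$ projects onto $z_2$. Hence $b_1\asymp|z_1||z_2|^2$, and symmetrically for $b_2$, which gives (3).

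**Lemma 1.** *Fix $h\ge\tau$. Almost surely, the critical points of $T$ in $\{T\ge\tau\}$ are nondegenerate and none has value $h$. Uniformly over a fixed finite atlas,*
$$\mathbb E\big[|\det\nabla_F^2T|\,\delta(\nabla_FT)\mid Z(s)=z\big]\le C(1+|z|)^{\dim A}\prod_\beta(1+r_\beta)^{m_\beta}.\tag{4}$$
*The right side, times any polynomial, is Gaussian-integrable on $\Omega$. The function $h\mapsto\mathbb E\chi\{T\ge h\}$ is finite and continuous on $[\tau,\infty)$.*

*Proof.* In orthonormal frames, the $Z_\alpha$ and their first derivatives on $A_\alpha$ form a standard Gaussian vector. Since $b_\alpha>0$, the pair $(T,\nabla T)$ is a submersive function of this vector. Kac–Rice gives the first assertion: adding $T=h$ or $\partial_{y_i}T=0$ to $\nabla_FT=0$ leaves more equations than variables.

Let $k_\alpha$ be the dimension of the factor of $F$ in $A_\alpha$. Given $Z(s)=z$, the density of $\nabla_FT$ at zero is at most $C\prod b_\alpha^{-k_\alpha}$. By the chain rule and (3), the $(\alpha,\beta)$ block of $\nabla_F^2T$ is bounded by
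$$Cb_\alpha(1+r_\beta)\big(|\nabla Z|^2+|\nabla^2Z|\big).$$
So the factors $b_\alpha$ cancel. Under the conditioning, $\nabla Z$ is centred, $\nabla^2Z$ has mean $O(|z|)$, and no variance increases. This proves (4).

Integrability holds because $|z_\beta|^{-m_\beta}$ is locally integrable when $m_\beta<n$. Thus the number of critical points in $\{T\ge\tau\}$ has finite mean. Continuity follows from Morse's formula and dominated convergence. ∎

## 3. Births and deaths cancel

**Proposition 2.** *For any two unit systems $Z$ and $Y$ on $A$,*
$$\mathbb E\chi\{f(Z)\ge\tau\}=\mathbb E\chi\{f(Y)\ge\tau\}.$$

*Proof.* Take $Z$ and $Y$ independent. For $0\le\theta\le\pi/2$ put
$$Z_\theta=Z\cos\theta+Y\sin\theta,\qquad T_\theta=f(Z_\theta).$$
Each $Z_\theta$ is a unit system. A dot denotes $\partial/\partial\theta$.

*Independence.* Let $\xi$ be a component of $Z$ or $Y$. Differentiating $\mathbb E\xi^2=1$ in any chart gives
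$$\mathbb E[\xi\,\partial_i\xi]=0,\qquad\mathbb E[\xi\,\partial_i\partial_j\xi]=-\mathbb E[\partial_i\xi\,\partial_j\xi].$$
The last quantity is the same for all unit fields on a given region. So for corresponding components, and any derivative $\partial$ of order $0$, $1$ or $2$,
$$\mathbb E[\dot Z_\theta\,\partial Z_\theta]=\sin\theta\cos\theta\,\big(\mathbb E[Y\,\partial Y]-\mathbb E[Z\,\partial Z]\big)=0.$$
Different components are independent. Hence
$$\dot Z_\theta(s)\text{ is standard Gaussian and independent of }(Z_\theta,\nabla Z_\theta,\nabla^2Z_\theta)(s).\tag{5}$$

*Jumps.* Fix $h>\tau$. Call $(s,\theta)$ a *crossing* if $s$ is a critical point of $T_\theta$ with value $h$. The crossings on a face $F$ are the zeros of $G=(T_\theta-h,\nabla_FT_\theta)$. At a zero the Jacobian is block triangular, so
$$|\det DG|=|\dot T_\theta|\,|\det\nabla_F^2T_\theta|.$$
By Kac–Rice, as in Lemma 1, almost surely every crossing has $\dot T_\theta\ne0$, has $s$ nondegenerate, and has $0<\theta<\pi/2$.

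By the implicit function theorem, such a critical point persists uniquely for nearby $\theta$, with the same index. Its value passes through $h$ with velocity $\dot T_\theta$. Crossings are therefore isolated, and by compactness finite in number. Apply Morse's formula between the levels $h$ and $h+\varepsilon$, locally in $\theta$. It shows that $\chi\{T_\theta\ge h\}$ changes only at crossings, and
$$\chi\{f(Y)\ge h\}-\chi\{f(Z)\ge h\}=\sum_{\rm crossings}\iota\,\operatorname{sgn}\dot T_\theta.\tag{6}$$

*Cancellation.* Suppose the number of crossings has finite mean. By Kac–Rice, the mean of (6) is
$$\sum_F\int_0^{\pi/2}\!\!\int_F\mathbb E\Big[\big(\dot Z_\theta\cdot\nabla f(Z_\theta)\big)\,\iota\,|\det\nabla_F^2T_\theta|\,\delta(G)\Big]\,ds\,d\theta.$$
Everything in the bracket except $\dot Z_\theta$ depends only on $(Z_\theta,\nabla Z_\theta,\nabla^2Z_\theta)(s)$. By (5), the integrand is zero.

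Finally, the mean number of crossings, integrated over $h>\tau$, equals
$$\sum_F\int_0^{\pi/2}\!\!\int_F\mathbb E\big[\mathbf 1_{\{T_\theta>\tau\}}\,|\dot T_\theta|\,|\det\nabla_F^2T_\theta|\,\delta(\nabla_FT_\theta)\big]\,ds\,d\theta.$$
This is finite by (5) and (4). The constant in (4) is uniform in $\theta$, since the variances of $\nabla^2Z_\theta$ are bounded. So the two mean Euler characteristics agree for almost every $h>\tau$. By Lemma 1 they agree at $\tau$. ∎

## 4. The isotropic case

This case is due to Worsley [16]. We include a proof so that no expectation formula for $\chi$ is assumed.

For $s\in F$, let $N_s$ be the outer normal cone of $A$. For $v\in N_s$, let $L_v$ be the shape operator of $F$. It is linear in $v$, and equals $I$ for the outer unit normal of a unit sphere. The intrinsic volumes are given by
$$\sum_j\mu_j(A)x^j=\sum_F\int_F\int_{N_s}\det(xI+L_v)\,e^{-\pi|v|^2}\,dv\,ds.\tag{7}$$
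Integrating out $|v|$ recovers the usual curvature integrals [14, §A.1]. On a product, normal cones multiply and $L_v$ is block diagonal. Fubini's theorem therefore gives
$$\mu_k(A\times B)=\sum_{i+j=k}\mu_i(A)\mu_j(B).\tag{8}$$

Let $A_\alpha\subset\mathbb R^{D_\alpha}$. Take $Y$ to have independent components with covariance $e^{-|x-y|^2/2}$ on these ambient spaces, and put $T=f(Y)$. For $j=(j_\alpha)$, let $\nabla_j$ denote differentiation in the first $j_\alpha$ coordinates of each factor. Set
$$\rho_j=\mathbb E\big[\mathbf 1_{\{T\ge\tau\}}\det(-\nabla_j^2T)\,\delta(\nabla_jT)\big].$$
This number depends only on $f$, $\tau$ and $j$.

**Proposition 3.** *For every unit system $Z$ on $A$,*
$$\mathbb E\chi\{f(Z)\ge\tau\}=\sum_j\rho_j\prod_\alpha\mu_{j_\alpha}(A_\alpha).\tag{9}$$

*Proof.* By Proposition 2 we may take $Z=Y$. Let $v$ be the part of the ambient gradient of $T$ normal to $F$, and let $M$ be the tangential block of the ambient Hessian. At a critical point, $-\nabla_F^2T=L_v-M$. Morse's formula and Kac–Rice give
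$$\mathbb E\chi\{T\ge\tau\}=\sum_F\int_F\mathbb E\big[\mathbf 1_{\{T\ge\tau,\ v\in N_s\}}\det(L_v-M)\,\delta(\nabla_FT)\big]\,ds.$$

Fix $s$. In each factor choose orthonormal axes at $s$, the first $k_\alpha$ tangent to $F$. Condition on $Y(s)=z\in\Omega$, with $f(z)\ge\tau$. The first derivatives of $Y$ are independent standard Gaussians, independent of its second derivatives. Thus the $\partial_iT$ are independent, with variance $b_\alpha^2$ in factor $\alpha$. A principal submatrix of $M$, together with the $\partial_iT$ in its own directions, is independent of the other $\partial_iT$.

Expand $\det(L_v-M)$ in minors of $-M$. Reflecting a tangent axis preserves the law of $Y$ and the conditioning. It changes the sign of any minor that uses this axis as a row but not as a column. So only principal minors contribute. By permuting axes, those with $j_\alpha$ indices in each factor $\alpha$ contribute equally.

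Write $e_p$ for the sum of the principal $p\times p$ minors. The conditional integrand is then
$$\sum_j\mathbb E\big[\det(-\nabla_j^2T)\,\delta(\nabla_jT)\mid Y=z\big]\prod_\alpha\int_{N_{s_\alpha}}e_{k_\alpha-j_\alpha}(L_v)\,\frac{e^{-|v|^2/2b_\alpha^2}}{(2\pi b_\alpha^2)^{(D_\alpha-j_\alpha)/2}}\,dv.$$
The substitution $v\mapsto\sqrt{2\pi}\,b_\alpha v$ removes $b_\alpha$ and leaves the weight $e^{-\pi|v|^2}$. Integrate over $z$ and $s$, sum over $F$, and use (7). ∎

Taking the $A_\alpha$ to be cubes shows that the left side of (9) determines the coefficients. They are therefore $\rho^{\rm G}$, $\rho^{\chi^2}$ and $\rho^{\rm F}$ in the first three cases.

In case C, the set $\{f\ge0\}$ is the disjoint union of the sets where the correlation is at least $t$ and at most $-t$. The symmetry $Z_1\mapsto-Z_1$ exchanges them. Each contributes half of (9), and $\rho_j=2\rho_j^{\rm C}$. In the same way, $\rho^{\rm F}_j(t)=2\rho^{\rm T}_j(\sqrt t)$ when $\eta=1$.

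## 5. Proof of the theorem

### The expectation formulas

If $\xi$ is a vector of $d$ independent unit fields on $S$, then $\xi(s)\cdot u$ is a unit field on $S\times U_d$. Indeed, its variance is $1$. Its derivative along $(w,w_1)$ is $\partial_w\xi\cdot u+\xi\cdot w_1$, which has variance $|w|^2+|w_1|^2$.

Hence $Z(s)u$ is a unit system, and (9) and (8) give (1). The system $(Z_1u_1,Z_2u_2)$ gives the formula in (c). Contracting one index at a time gives (d).

For (e), the Gaussian scale-space field [9] is a $C^2$ field on $S\times[\sigma_1,\sigma_2]$ with unit variance. Its differential has variance $(|ds|^2+\kappa\,d\sigma^2)/\sigma^2$, for a constant $\kappa>0$. This metric has an explicit embedding. Let
$$\gamma(s)=\frac1{\sqrt3\,a}\big(e^{ias_k},e^{i\sqrt2\,as_k}\big)_k .$$
This map is injective and satisfies $|d\gamma|=|ds|$. Its norm is a constant $\varepsilon$, which is small for large $a$. The map
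$$(s,\sigma)\mapsto\big(\gamma(s)/\sigma,\ g(\sigma)\big),\qquad g'(\sigma)=\sqrt{\kappa/\sigma^2-\varepsilon^2/\sigma^4},$$
is thus an isometric embedding onto a region $A$. By (9), the Gaussian and $\chi^2$ means are $\sum\mu_i(A)\rho_i^{\rm G}$ and $\sum\mu_i(A)\rho_i^{\chi^2}$. The $\rho_i^{\rm G}$ are linearly independent, being the Gaussian tail and multiples of its successive derivatives. This proves (e).

### The identity for the roots

It remains to prove the pathwise statements. For (2) we use a standard retraction from the topology of quadratic inequalities, due to Agrachev (see [4]).

Put $Q=V/\eta-tW/\nu$, with eigenvalues $q_1\ge\dots\ge q_d$. Then
$$E:=\{\tilde T\ge t\}=\{(s,u):u'Q(s)u\ge0\}.$$
By the minimax principle, $B_i:=\{\lambda_i\ge t\}=\{q_i\ge0\}$. Put $B_{d+1}=\varnothing$. The appendix checks that almost surely each $B_i$ has finite Betti numbers, so that the right side of (2) is defined.

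Over $B_i\setminus B_{i+1}$, exactly $i$ eigenvalues are nonnegative, and their eigenspaces span a vector bundle of rank $i$. Shrink the component of $u$ orthogonal to this bundle to zero, renormalising as it shrinks. This preserves $u'Qu\ge0$. It is a proper deformation retraction of that part of $E$ onto a bundle of $(i-1)$-spheres.

The compactly supported Euler characteristic (with mod 2 Čech cohomology) is additive. It is also multiplicative on sphere bundles, by the Gysin sequence. Therefore
$$\chi(E)=\sum_{i=1}^d\big(1+(-1)^{i-1}\big)\big(\chi(B_i)-\chi(B_{i+1})\big)=2\sum_{i=1}^d(-1)^{i-1}\chi(B_i).$$
This is (2). If $\eta=1$, then $V$ has rank at most one and $B_2=\varnothing$. So (1) and (2) give (b).

For the last assertions of (c), let $P$ project onto the column space of $Z_1$, and put $Q=Z_2'(P-t^2I)Z_2$. The number of nonnegative eigenvalues of $Q$ is the number of canonical correlations that are at least $t$.

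For fixed $(s_1,s_2,u_2)$, the set $\{u_1:\tilde T\ge t\}$ is nonempty exactly when $u_2'Qu_2\ge0$. It is then a convex cap containing the direction of $(Z_1'Z_1)^{-1}Z_1'Z_2u_2$. Contracting each cap to this point retracts $\{\tilde T\ge t\}$ fibrewise onto a copy of $\{u_2'Qu_2\ge0\}$. The preceding argument now gives the statement about fibres. If $d_2=1$, this set is two copies of $\{\max\tilde T\ge t\}$. The case $d_1=1$ is symmetric. ∎

## Appendix: the sets $B_i$ have finite Betti numbers

This point is left implicit in [14]. Write $Q=Z'\Delta Z$, with $\Delta$ diagonal and invertible. Almost surely $Z$ has rank $d$ everywhere. At such matrices, $(Z,\nabla_FZ)\mapsto(Q,\nabla_FQ)$ is a submersion.

Work on a $k$-dimensional face $F$, and let $K=\ker Q$. The condition $\dim K=r$ has codimension $p=r(r+1)/2$. Failure of $w\mapsto\partial_wQ|_K$ to map onto the quadratic forms on $K$ adds codimension at least $k-p+1$. The total exceeds $k$, so by Kac–Rice this almost surely never happens.

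Hence at each point some vector $w$ tangent to the face makes $\partial_wQ$ positive definite on $K$. This condition is open in $(s,w)$ and convex in $w$. A partition of unity gives a vector field, tangent to all faces, that satisfies it everywhere.

By compactness there is $\varepsilon>0$ such that, along the flow, each $q_i$ increases at rate at least $\varepsilon$ while $|q_i|\le\varepsilon$. Flowing until $q_i\ge0$ retracts $\{q_i>-\varepsilon\}$ onto $B_i$. So $B_i$ is a compact neighbourhood retract in $S$, and has finite Betti numbers. ∎
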